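\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp asymptotics of Titchmarsh--Weyl functions near the real axis
and global solutions of the KdV hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in terms of the smoothness and growth of the potential, how
fast the spectral parameter may approach the real axis in the high-energy
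expansion of the Titchmarsh--Weyl function of a Schr\"odinger operator.
The range of rates and the exponent of the remainder are both optimal.
We also prove that the equation of order $p$ in the KdV hierarchy has a
unique global classical solution for every bounded initial value of
H\"older class $C^s$ with $s>3p/2$. The same holds for sufficiently smooth
initial values of either sign that grow like $|x|^\alpha$ with
$\alpha<2/(p-1)$. The underlying a priori bounds fail at $s=3p/2$ and at
$\alpha=2/(p-1)$.
\end{abstract}

\section{Introduction}

Under the KdV equation of order $p$, a wave of frequency $|k|$ travels at a
speed comparable to $|k|^{p-1}$. The Titchmarsh--Weyl function at energy
$-k^2$ sees the potential up to a distance $1/\Re k$. Kotani's construction
of KdV flows with non-decaying data \cite{Kotani} therefore needs the
asymptotics of this function where $\Re k$ is as small as $|k|^{1-p}$.
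This paper finds the exact conditions for such asymptotics, and the
corresponding thresholds for the hierarchy itself.

Let $q$ be real on $\R_+=[0,\infty)$ and let $\psi$ be the solution of
$-\psi''+q\psi=z\psi$ that is square integrable at $+\infty$. In the limit
circle case, fix any self-adjoint boundary condition there. The
Titchmarsh--Weyl function is $m(z)=\psi'(0)/\psi(0)$. We write $z=-k^2$ and
$k=\lambda+i\eta$ with $\lambda>0$.

Expansions of $m$ in nonreal sectors are classical; see Atkinson
\cite{Atkinson} and Harris \cite{Harris}. Hinton, Klaus and Shaw \cite{HKS}
reached the real axis for potentials with integrable derivatives. Zhang
\cite{Zhang} treated $q\in W^{N,\infty}$ in the region
$\lambda\gtrsim|k|^{-n}$, for $0\le n\le N-1$, with remainder
$O(|k|^{n-N})$. From this and Kotani's theory he deduced global classical
solvability of the equation of order $p$ for data in $W^{2p-1,\infty}$. He
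also asked for the optimal balance between regularity, growth and the rate
of approach. Kong, Kotani and Zhang \cite{KKZ} then extended the
asymptotics and the flow to a class of potentials that are bounded above,
are at least $-C|x|^\alpha$ at infinity with $\alpha<2/(p-1)$, and have at
least $2p+5$ derivatives. Growing KdV solutions whose derivatives behave
like those of a power of $x$ had been constructed earlier by Bondareva
\cite{Bondareva} and by Bondareva and Shubin.

We use the following classes. Let $s=s_0+\gamma$ with an integer $s_0\ge0$
and $0<\gamma\le1$, let $\alpha,\beta\ge0$, and put $\jx=(1+x^2)^{1/2}$. A
real $C^{s_0}$ function on $I=\R_+$ or $I=\R$ belongs to
$\cC^s_{\alpha,\beta}(I)$ if
\[
|q(x)|\le M\jx^\alpha,\qquad
|q^{(s_0)}(x)-q^{(s_0)}(y)|\le M\jx^\beta|x-y|^\gamma\quad(|x-y|\le1).
\]
The least such $M$ is its norm. In particular $\cC^N_{0,0}=W^{N,\infty}$.
The second inequality forces $q=O(\jx^{s_0+1+\beta})$, so nothing is lost
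by assuming $\alpha\le s_0+1+\beta$. Fix $0<c\le1/2$, and for real $n\ge0$
put
\[
\Omega_n=\{k=\lambda+i\eta:\ \lambda\ge c|k|^{-n}\},\qquad
\rho=n+\min\{n\alpha,\ n\beta-s\}.
\]
If $q$ is not bounded below, $m$ may have poles far out on the negative
axis. In that case we add the condition $|\eta|\ge c\lambda$ to the
definition of $\Omega_n$.

\begin{theorem}\label{t1}
Let $q\in\cC^s_{\alpha,\beta}(\R_+)$. If $\alpha n<2$ and $\rho<1$, then
\[
m(-k^2)=-k+\sum_{1\le j<-\rho}c_j(0)k^{-j}+O(|k|^\rho)
\]
as $k\to\infty$ in $\Omega_n$. Here $c_1=-q/2$ and
$c_{j+1}=\frac12\bigl(c_j'+\sum_{l=1}^{j-1}c_lc_{j-l}\bigr)$.
\end{theorem}

\begin{theorem}\label{t2}
Let $n>0$ and $\alpha\le s_0+1+\beta$.
\begin{enumerate}
\item[(i)] If $\alpha n\ge2$, there is a positive
$q\in\cC^s_{\alpha,\beta}(\R_+)$ for which $m(-k^2)/k$ does not tend to
$-1$ in $\Omega_n$.
\item[(ii)] There is a $q\in\cC^s_{\alpha,\beta}(\R_+)$, vanishing near
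$0$, for which
\[
\limsup_{\Omega_n\ni k\to\infty}|k|^{-\min\{\rho,1\}}\,|m(-k^2)+k|>0.
\]
\end{enumerate}
\end{theorem}

Thus $m(-k^2)\sim-k$ in $\Omega_n$ for the whole class if and only if
$\alpha n<2$ and $\rho<1$, and the remainder in Theorem~\ref{t1} is
attained. This answers Zhang's question on the scale
$\cC^s_{\alpha,\beta}$. For $q\in W^{N,\infty}$ the full range is $n<N+1$.
For the harmonic oscillator we obtain a complete expansion whenever $n<1$;
the case $n=0$ is in \cite{Zhang}.

We turn to the hierarchy. Define differential polynomials $G_j$ in $q$ by
$G_0=1$ and $G_{j+1}'=\frac14G_j'''-qG_j'-\frac12q'G_j$, where $G_{j+1}$ has
no constant term. For $p=2d+1\ge3$, the equation of order $p$ is
\begin{equation}\label{kdv}
\partial_tq=-2\partial_xG_{d+1}[q],\qquad q(0,\cdot)=q_0.
\end{equation}
Its linear part is $2^{1-p}\partial_x^pq$, and for $p=3$ it reads
$q_t=\frac14q_{xxx}-\frac32qq_x$. The nonlinear terms of $G_{d+1}$ contain
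at most $p-3$ derivatives on each factor. Hence \eqref{kdv} makes sense in
distributions as soon as these derivatives are continuous. A solution is
classical if $q_t$ and $\partial_x^jq$, $j\le p$, are continuous.

\begin{theorem}\label{t3}
Let $\ell\ge p-3$ be an integer and let $q_0\in\cC^s_{\alpha,\beta}(\R)$,
where
\[
\alpha<\frac2{p-1},\qquad s>\ell+\frac p2+(p-1)\beta .
\]
Then \eqref{kdv} has a solution on $\R^2$ such that $\partial_x^jq$ is
continuous for $j\le\ell$. Whenever
\begin{equation}\label{nutau}
\alpha\nu<2,\qquad s>\ell+\tfrac12+\nu(\beta+\tfrac12),\qquad
0<\tau<\nu-p+1,
\end{equation}
this solution satisfies
\begin{equation}\label{bound}
|\partial_x^jq(t,x)|\le
C\bigl(\jx^{1/\nu}+\langle t\rangle^{1/\tau}\bigr)^{j+2},\qquad 0\le j\le\ell,
\end{equation}
with $C$ depending only on the exponents and a bound for the norm of $q_0$.
If $\alpha=\beta=0$, the term $\jx^{1/\nu}$ can be omitted.

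If $\ell\ge p$, the solution is classical. It is the only classical
solution for which there is a $\nu>p-1$ with
$\partial_x^jq=O(\jx^{(j+2)/\nu})$ for $j\le p-1$, locally uniformly in $t$.
\end{theorem}

\begin{corollary}\label{c4}
Let $q_0\in\cC^s_{0,0}(\R)$.
\begin{enumerate}
\item[(i)] If $s>3p/2$, then \eqref{kdv} has a unique global classical
solution whose first $p$ spatial derivatives are bounded, together with
$q$, on bounded time intervals.
\item[(ii)] If $p=3$ and $s>3/2$, there is a global continuous solution
that is bounded on bounded time intervals.
\item[(iii)] If all derivatives of $q_0$ are bounded, then
$\|\partial_x^jq(t)\|_\infty=O(\langle t\rangle^\epsilon)$ for all $j$ and
all $\epsilon>0$.
\end{enumerate}
\end{corollary}

The solution in (ii) is unique among bounded solutions by a theorem of
Chapouto, Killip and Vi\c{s}an \cite{CKV}. Part (i) lowers the requirement
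$2p-1$ of \cite{Zhang} to anything above $3p/2$. Theorem~\ref{t3} covers the
initial values of \cite[Theorem 1.3]{KKZ}, although it does not construct
the group action obtained there. It also covers data such as
$\jx^\alpha\sin x$, which are bounded neither above nor below. The next
theorem shows that both thresholds are optimal for a priori bounds.

\begin{theorem}\label{t5}
\begin{enumerate}
\item[(i)] Let $\ell\ge p-1$ and $s=\ell+p/2+(p-1)\beta$. There are
Schwartz initial values that tend to $0$ in $\cC^s_{0,\beta}(\R)$ and whose
solutions satisfy $\partial_x^\ell q(1,0)\to\infty$.
\item[(ii)] Let $\alpha=2/(p-1)$ and $s>0$. There are $T>0$ and a family of
initial values in $C_c^\infty(\R)$, bounded in $\cC^s_{\alpha,0}(\R)$, for
which $\sum_{j<p}|\partial_x^jq|$ is not uniformly bounded on
$[0,T]\times[-1,1]$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{t3} does not use Kotani's construction. It
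propagates the expansion of a local Weyl function in time by means of a
nonnegative conserved density. Local conservation laws depending on a
spectral parameter are central to the work of Killip and Vi\c{s}an
\cite{KV}. The closest precedent for our density is due to Klaus
\cite{Klaus}. He used sums of squares of linear combinations of powers of
Weyl ratios, integrated over large windows, to solve the defocusing cubic
NLS in $M^{\infty,1}$. Our density is the analogue of his after a Miura
transformation. We add three things: a flux estimate for the whole
hierarchy, a Miura transformation that is local in space and time, and a
downward induction on the scale. The locality is what removes
semiboundedness.

Section 2 contains three lemmas on the Riccati equation. Section 3 proves
Theorems~\ref{t1} and \ref{t3}. Section 4 gives the examples for
Theorems~\ref{t2} and \ref{t5} and states what remains open.

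\section{Riccati lemmas}

If $\psi''=(q+k^2)\psi$, then $\mu=-\psi'/\psi$ satisfies
\begin{equation}\label{ric}
\mu'=\mu^2-q-k^2 .
\end{equation}
The formal solution is $k+\sum_{j\ge1}b_j[q]k^{-j}$ with $b_j=-c_j$. Give
$q^{(a)}$ the weight $a+2$. Then $b_j$ is homogeneous of weight $j+1$, and
it equals $2^{-j}q^{(j-1)}$ plus a polynomial in lower derivatives. For a
real function $u\in C^J$ put $\mu_J[u](x,k)=k+\sum_{j=1}^Jb_j[u]k^{-j}$. The
recursion gives
\begin{equation}\label{res}
\mu_J[u]^2-\mu_J[u]'-q-k^2=u-q+\sum_{j=J}^{2J}U_j[u]k^{-j},
\end{equation}
where $U_j$ is a polynomial of weight $j+2$ in $u,\dots,u^{(J)}$.

Fix a real $\varphi\in C_c^\infty(0,1)$ with $\int\varphi=1$ and
$\int y^j\varphi(y)\,dy=0$ for $1\le j\le s_0$. For $N\ge1$ set
\[
q_N(x)=\int\varphi(y)q(x+y/N)\,dy,\qquad
\varepsilon_N(x)=\min\{\jx^\alpha,\,N^{-s}\jx^\beta\}.
\]

\begin{lemma}\label{l6}
Let $q\in\cC^s_{\alpha,\beta}$. Then
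\begin{gather}
|q-q_N|\le C\varepsilon_N,\qquad |q_N^{(a)}|\le C_aN^a\jx^\alpha\quad(a\ge0),
\label{sm1}\\
|q_N^{(a)}-q^{(a)}|\le CN^{a-s}\jx^\beta\ \ (a\le s_0),\qquad
|q_N^{(a)}|\le C_aN^{a-s}\jx^\beta\ \ (a>s_0).\label{sm2}
\end{gather}
Let $0<\delta<1$ and $\delta'=2\delta/(s+2)$. If $\jx^\alpha\le N^{2-2\delta}$,
every differential polynomial $U$ of weight $v\ge2$ satisfies
\begin{equation}\label{sm3}
N^{-v}|U[q_N](x)|\le C\bigl(N^{-\delta'v}+N^{-2}\varepsilon_N(x)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Estimates \eqref{sm1} and \eqref{sm2} follow from Taylor's formula and
integration by parts onto $\varphi$. Since $N^{-2}\varepsilon_N(x)\le1$, it
is enough to prove \eqref{sm3} for $U[q]=q^{(a)}$. If
$\varepsilon_N(x)=\jx^\alpha$, use \eqref{sm1}. Otherwise
$\varepsilon_N(x)=N^{-s}\jx^\beta\le N^{2-2\delta}$, and \eqref{sm2} settles
the case $a>s_0$. For $a\le s_0$ put $K=N^{1-\delta'}$. Then
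$\jx^\alpha\le K^2$ and $\jx^\beta\le K^{s+2}$, so
$|q_N^{(a)}|\le|q_K^{(a)}|+CK^{a-s}\jx^\beta\le CK^{a+2}$.
\end{proof}

\begin{lemma}\label{l7}
Let $\lambda=\Re k>0$, and let $\mu$ solve \eqref{ric} on $[x_0,x_1]$ with
$|\mu+k|\ge c_0|k|$, where $0<c_0\le1$. Suppose that
$|b_j[u]|\le\epsilon_0|k|^{j+1}$ there for $j\le J$, with
$\epsilon_0=\epsilon_0(c_0,J)$ small. Put $\mu_\pm=\mu_J[u](\cdot,\pm k)$,
let $R_\pm$ be the corresponding values of \eqref{res}, and set
\[
\Delta=\mu_+-\mu_-,\qquad \omega=\frac{\mu-\mu_+}{\mu-\mu_-}.
\]
Then $\Re\Delta\ge\lambda$, $|\omega|\le C$, and
\begin{equation}\label{om}
\omega'=\Delta\omega+\Delta^{-1}(R_+-\omega R_-)(1-\omega).
\end{equation}
Moreover $|\omega(x_0)|\le C\Theta$, where
\[
\Theta=e^{-\lambda(x_1-x_0)}
+\frac1{|k|}\int_{x_0}^{x_1}e^{-\lambda(x-x_0)}(|R_+|+|R_-|)\,dx .
\]
If $\Theta$ is small, then $|\mu(x_0)-\mu_+(x_0)|\le C|k|\Theta$. The
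constants depend only on $c_0$.
\end{lemma}

\begin{proof}
For small $\epsilon_0$ we have $|\mu_\pm\mp k|\le c_0|k|/2$. Hence
$|k|\le|\Delta|\le3|k|$ and $|\mu-\mu_-|\ge c_0|k|/2$, so
$1-\omega=\Delta/(\mu-\mu_-)$ is bounded. Only odd powers of $k$ occur in
$\Delta$, their coefficients are real, and
$|\Re k^{-j}|\le j\lambda|k|^{-j-1}$ for odd $j$. Thus $\Re\Delta\ge\lambda$.
Equation \eqref{om} follows from
$(\mu-\mu_\pm)'=(\mu+\mu_\pm)(\mu-\mu_\pm)+R_\pm$. Integrating it from $x_1$
to $x_0$ bounds $\omega(x_0)$. Finally
$\mu-\mu_+=\Delta\omega/(1-\omega)$.
\end{proof}

We next recall the Lax formalism; see \cite[Chapter 1]{GH}. The polynomial
$G_j$ has weight $2j$. Put $B=B(k)=\sum_{j=0}^dG_jk^{2(d-j)}$. Equation
\eqref{kdv} is the compatibility condition of
\begin{equation}\label{lax}
\psi_{xx}=(q+k^2)\psi,\qquad \psi_t=B\psi_x-\tfrac12B_x\psi .
\end{equation}
Where $\psi\ne0$, the function $\mu=-\psi_x/\psi$ satisfies
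\begin{equation}\label{mut}
\psi_t/\psi=-(B\mu+\tfrac12B_x),\qquad \mu_t=(B\mu+\tfrac12B_x)_x .
\end{equation}
Let $W$ be the part of the formal solution of \eqref{ric} that is odd in
$k$. The formal solution equals $W+W_x/(2W)$, and $k/W=\sum_jG_jk^{-2j}$.
Hence $BW=k^p+O(k^{-1})$, and as formal series
\begin{equation}\label{formal}
B\mu+\tfrac12B_x=BW+(BW)_x/(2W)=k^p+O(k^{-1}).
\end{equation}

Now fix $\Lambda>0$, and let $r=-\psi_x/\psi$ for a nonvanishing real
solution of \eqref{lax} with parameter $\Lambda$. For $k>\Lambda$ and a
corresponding $\mu$, define
\begin{gather*}
\xi=\sqrt{k^2-\Lambda^2},\qquad h=\frac{\mu-r}\xi,\qquad
E=\frac{B(k)-B(\Lambda)}{\xi^2},\\
\widetilde B=B-(Er+\tfrac12E_x)_x,\qquad D=B_x+2rB .
\end{gather*}
The functions $B$, $E$, $\widetilde B$ and $D$ are polynomials in $\xi^2$.

\begin{lemma}\label{l8}
For a smooth solution of \eqref{kdv},
\begin{equation}\label{heq}
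h_x=\xi(h^2-1)+2rh,\qquad h_t=\xi Bh^2+Dh-\xi\widetilde B .
\end{equation}
Let the indices $1,2$ refer to two values of $k$, with the same $r$.
Wherever $h_1,h_2>0$ we have $\partial_te=\partial_x\mathfrak j$, where
$e=(1+h_1h_2)/(h_1+h_2)$ and
\[
\mathfrak j=\frac{(\xi_1B_1+\xi_2B_2)h_1h_2+\xi_1\widetilde B_1
+\xi_2\widetilde B_2-\frac12(D_1-D_2)(h_1-h_2)}{(\xi_1+\xi_2)(h_1+h_2)} .
\]
\end{lemma}

\begin{proof}
Subtracting the equations \eqref{ric} for $\mu$ and $r$ gives the formula
for $h_x$. Subtracting the equations \eqref{mut} gives
$h_t=(Bh)_x+\xi(Er+\frac12E_x)_x$, and hence the formula for $h_t$. From
\eqref{heq},
\begin{align*}
\partial_x\log(h_1+h_2)&=\mu_1+\mu_2-(\xi_1+\xi_2)e,\\
\partial_t\log(h_1+h_2)&=\sum_{i=1,2}(\xi_iB_ih_i+\tfrac12D_i)
-(\xi_1+\xi_2)\mathfrak j .
\end{align*}
By \eqref{mut}, $\partial_t\mu_i=\partial_x(\xi_iB_ih_i+\frac12D_i)$.
Equating the mixed derivatives of $\log(h_1+h_2)$ completes the proof.
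\end{proof}

\section{Proof of theorems}

\subsection{The Weyl function}

\begin{proof}[Proof of Theorem~\ref{t1}]
Choose $0<\delta<1$ with $\alpha(n+\delta)<2-2\delta$, and put $N=|k|$ and
$L=N^{n+\delta}$. For large $N$, estimate \eqref{sm3} holds on $[0,L]$. Let
$\mu=-\psi'/\psi$ for the Weyl solution $\psi$.

If $|\eta|\ge c\lambda$, the Herglotz property shows that $\Im\mu(x)$ has
the sign of $\eta$. Hence $|\mu+k|\ge|\eta|\ge c_0N$. If $|\eta|<c\lambda$,
then $q$ is bounded below and $\Re k^2\ge N^2/2$. In this case
\[
\mu(x)|\psi(x)|^2=\int_x^\infty\bigl(|\psi'|^2+(q+k^2)|\psi|^2\bigr)dy
\]
has positive real part, and again $|\mu+k|\ge c_0N$.

Apply Lemma~\ref{l7} on $[0,L]$ with $u=q_N$. By \eqref{sm3},
$|b_j[u]|\le CN^{j+1-2\delta'}$. By \eqref{res}, \eqref{sm1} and
\eqref{sm3},
\[
|R_\pm|\le C\bigl(\varepsilon_N(x)+N^{2-\delta'J}\bigr).
\]
Since $\lambda\ge cN^{-n}$, we have $\lambda L\ge cN^\delta$ and
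$\int_0^\infty e^{-\lambda x}\varepsilon_N(x)\,dx\le CN^\rho$. For a large
fixed $J$ this gives $\Theta\le CN^{\rho-1}\to0$. Therefore
\[
-m(-k^2)=\mu_J[q_N](0,k)+O(N^\rho).
\]
By \eqref{sm2}, $b_j[q_N](0)=b_j[q](0)+O(N^{j-1-s})$ for $j\le s_0+1$, and
$b_j[q_N](0)=O(N^{j-1-s})$ for larger $j$. As $\rho\ge-s$, these errors
and the terms with $j\ge-\rho$ contribute $O(N^\rho)$.
\end{proof}

\subsection{The hierarchy at one scale}

We use one known result on \eqref{kdv}. For real $q_0\in H^\infty(\R)$
there is a unique global smooth solution, and it is bounded in every $H^a$
uniformly in $t$. For integer $a\ge1$, it satisfies
$\|q(t)\|_{H^a}\le C_a\|q_0\|_{H^a}$ if the right side is small. This
follows from the local theory of Kenig and Pilod \cite{KP} and the
polynomial conservation laws \cite{KMGZ}.

Fix $\ell,\nu,\tau$ satisfying \eqref{nutau}; note that $\nu>2$. Let $q$ be
an $H^\infty$ solution whose initial value has norm at most $M$ in
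$\cC^s_{\alpha,\beta}$. In this subsection all constants, all terms
$o(\cdot)$ and the meaning of ``$\kappa$ large'' depend only on $M$ and the
exponents. Choose $0<\delta<1$ and $\sigma$ with
\[
\alpha\nu<2-2\delta,\qquad
\ell+1<\sigma<\sigma_1:=(1-\delta)s+\tfrac12-\nu(\beta+\tfrac12).
\]
For large $\kappa$ put
\[
L=\kappa^\nu,\qquad \Lambda=\kappa^{1-\delta},\qquad
\varepsilon=\kappa^{-2}\Lambda^{-s}L^\beta,\qquad
Q_\kappa(a)=\{|t|\le\kappa^\tau,\ |x|\le aL\}.
\]
Then $(\kappa L)^{1/2}\varepsilon=\kappa^{-1-\sigma_1}$. Fix integers $J,K$,
independent of $\kappa$, such that
\[
\kappa^{-\delta J}\le\varepsilon,\qquad
\kappa^{K(\tau+p-1-\nu)}\le\varepsilon^2 ,
\]
and put $P=K(p-1)+1$. Our induction hypothesis will be
\begin{equation}\tag{$H_\kappa$}
|\partial_x^jq|\le(\kappa/12)^{j+2}\quad\text{on }Q_\kappa(4),\qquad
0\le j\le\ell .
\end{equation}

\begin{proposition}\label{p9}
Assume $(H_\kappa)$ with $\kappa$ large. For $k\in[\kappa,4\kappa]$ there
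are solutions $\mu^\kappa(t,x,k)\in[k/2,2k]$ of \eqref{ric} on
$Q_\kappa(2)$, and there are coefficients $a_j^\kappa(t,x)$ independent of
$k$, such that
\begin{equation}\label{laurent}
\Bigl|\mu^\kappa-\sum_{j=-P-1}^{2J}a_j^\kappa k^{-j}\Bigr|\le C\kappa^{-\sigma},
\qquad a_j^\kappa=o(\kappa^{j+1})\quad(j\ge1).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a local Miura transformation.}
For $\Lambda\le k\le4\kappa$, let $\psi$ solve \eqref{lax} with $\psi=1$ and
$\psi_x=-k$ at $(t,x)=(0,4L)$. On $|x|\le4L$ we have $|q_0|\le\Lambda^2/4$,
so the interval $[k/2,2k]$ is invariant for \eqref{ric} as $x$ decreases.
Thus $\psi>0$ and $k/2\le\mu\le2k$ at $t=0$, $|x|\le4L$.

On $Q_\kappa(4)$ we have $|B|\le C\kappa^{p-1}$, and
$\kappa^{\tau+p-1}=o(L)$. Hence the curves $\dot x=-B$ join every point of
$Q_\kappa(3.9)$ to the initial interval. Along them $\psi$ solves a
homogeneous linear equation, so $\psi>0$ on $Q_\kappa(3.9)$.

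Put $r=\mu(\cdot,\cdot,\Lambda)$, and from now on let
$k\in[\kappa,4\kappa]$. If $|r|>\kappa/6$ at some point, then
$r_x\ge r^2/2$ there, and $r$ blows up on one side within distance
$12/\kappa$. Therefore $|r|\le\kappa/6$ on $Q_\kappa(3.8)$. In the same way
$\mu\le2k$ there.

We check which derivatives of $q$ occur in Lemma~\ref{l8}. The coefficients
of $B$ involve at most $p-3$ derivatives. Those of $E$ involve only
$G_0,\dots,G_{d-1}$, so $E_{xx}$ also involves at most $p-3$. Moreover
$r_x=r^2-q-\Lambda^2$, and $D-D|_{\xi=0}=\xi^2(E_x+2rE)$. By homogeneity,
on $Q_\kappa(3.8)$ the three functions
\begin{equation}\label{coef}
B,\qquad\widetilde B,\qquad\kappa^{-1}(D-D|_{\xi=0})
\end{equation}
are even polynomials in $\theta=\xi/\kappa$, of degree at most $p-1$, with
coefficients $O(\kappa^{p-1})$.

By \eqref{heq},
\[
h_t-\widetilde Bh_x=\bigl(\xi(B-\widetilde B)h+D-2r\widetilde B\bigr)h .
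\]
At $t=0$ we have $h>0$, because $r\le2\Lambda<k/2$. Following the curves
$\dot x=-\widetilde B$ gives $h>0$ on $Q_\kappa(3.7)$, so $\mu>-k/6$ there.
Now $\mu_x\le-k^2/2$ whenever $|\mu|\le k/2$. If $\mu<k/2$ at some point,
it would therefore fall to $-k/2$ within distance $2/k$. We conclude that
on $Q_\kappa(3)$
\[
k/2\le\mu\le2k,\qquad \tfrac13\le h\le3,\qquad
f:=\frac{1-h}{1+h}\in[-\tfrac12,\tfrac12].
\]
We take $\mu^\kappa=\mu$.

\emph{Step 2: the conserved density.}
Let $w$ be a finitely supported real measure on $[\kappa,4\kappa]$,
independent of $(t,x)$. Put
\[
F_l[w]=\int f^l\,dw\quad(l\ge0),\qquad
\cE[w]=F_0[w]^2+2\sum_{l\ge1}F_l[w]^2 .
\]
We have
\[
h_1+h_2=\frac{2(1-f_1f_2)}{(1+f_1)(1+f_2)},\qquad
e=\frac{1+f_1f_2}{1-f_1f_2},
\]
so $\cE[w]=\iint e\,dw\,dw$. The functions in \eqref{coef} are even. Hence
$\xi_1+\xi_2$ divides each of the polynomials $\xi_1B_1+\xi_2B_2$,
$\xi_1\widetilde B_1+\xi_2\widetilde B_2$ and $D_1-D_2$. It follows that
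$\mathfrak j$ is a finite sum of terms
\[
A\,\frac{\theta_1^a\theta_2^bf_1^if_2^{i'}}{1-f_1f_2},\qquad
0\le a,b\le p-1,\quad i,i'\in\{0,1\},
\]
where $A=O(\kappa^{p-1})$ does not depend on $k_1,k_2$. The integral of such
a term against $dw\,dw$ is
$A\sum_{l\ge0}F_{l+i}[\theta^aw]F_{l+i'}[\theta^bw]$. Lemma~\ref{l8} and the
Cauchy--Schwarz inequality give, on $Q_\kappa(3)$,
\begin{equation}\label{flux}
\partial_t\cE[w]=\partial_x\mathcal J[w],\qquad
|\mathcal J[w]|\le C\kappa^{p-1}\sum_{a=0}^{p-1}\cE[\theta^aw].
\end{equation}

\emph{Step 3: the initial time.}
Let $u=(q_0)_\Lambda$. By \eqref{sm1}, $|u^{(a)}|\le C\Lambda^{a+2}$ and
$|q_0-u|\le C\kappa^2\varepsilon$ for $|x|\le4L$. So \eqref{res} is
$O(\kappa^2\varepsilon)$, and Lemma~\ref{l7} on $[x,x+1]$ gives
$\mu=\mu_J[u]+O(\kappa\varepsilon)$ for $t=0$, $|x|\le3L$. This means that
$h=H(\Lambda/\xi)+O(\varepsilon)$, where
\[
H(\zeta)=(1+\zeta^2)^{1/2}-\frac r\Lambda\zeta
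+\sum_{j=1}^J\frac{b_j[u]}{\Lambda^{j+1}}\,\zeta^{j+1}(1+\zeta^2)^{-j/2}.
\]
The coefficients $r/\Lambda$ and $b_j[u]/\Lambda^{j+1}$ are bounded. Hence
$\Phi=(1-H)/(1+H)$ is analytic, with $|\Phi|\le1/2$, on a fixed disc about
$0$. Apply Cauchy's estimates to $\Phi^l$ and use
$\Lambda/\xi=\kappa^{-\delta}/\theta$. We find that $f^l$ is a polynomial of
degree at most $J$ in $1/\theta$, up to an error $O(l2^{-l}\varepsilon)$.
Consequently, if $w$ has total variation $O(1)$ and annihilates $\theta^b$
for $-J\le b\le0$, then
\begin{equation}\label{init}
\cE[w](0,x)\le C\varepsilon^2,\qquad|x|\le3L .
\end{equation}

\emph{Step 4: propagation.}
For $0\le i\le K$ let
\[
I_i[w]=\sup_{|t|\le\kappa^\tau}\int_{|x|\le(2+i/K)L}\cE[w]\,dx .
\]
Testing \eqref{flux} against a cutoff with derivative $O(1/L)$ gives, for
$i<K$,
\[
I_i[w]\le\int_{|x|\le3L}\cE[w](0,x)\,dx
+C\kappa^{\tau+p-1-\nu}\sum_{a=0}^{p-1}I_{i+1}[\theta^aw].
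\]
Let $\cP$ be the span of the powers $\theta^b$, $-J\le b\le P$. Suppose that
$w$ has total variation $O(1)$ and annihilates $\cP$. Then \eqref{init}
holds for every $\theta^aw$ with $0\le a\le P$. Also
$I_K[\theta^aw]\le CL$, since $|f|\le1/2$. After $K$ iterations we obtain
\[
I_0[w]+I_0[\theta w]\le CL\varepsilon^2 .
\]
By \eqref{heq}, $f_x=2\xi f-r(1-f^2)$. Hence, for $l\ge1$,
\[
\partial_xF_l[w]=l\bigl(2\kappa F_l[\theta w]-rF_{l-1}[w]+rF_{l+1}[w]\bigr).
\]
The inequality
$\|F\|_\infty^2\le C(\kappa\|F\|_2^2+\kappa^{-1}\|F_x\|_2^2)$ on $[-2L,2L]$
now yields
\begin{equation}\label{point}
|F_l[w]|\le Cl(\kappa L)^{1/2}\varepsilon=Cl\kappa^{-1-\sigma_1}
\quad\text{on }Q_\kappa(2).
\end{equation}

\emph{Step 5: the expansion.}
Let $\Pi$ denote interpolation by elements of $\cP$ at $J+P+1$ fixed nodes
in $1\le\theta\le2$. For each $k\in[\kappa,4\kappa]$, the functional
$g\mapsto g(k)-(\Pi g)(k)$ is a measure $w$ to which \eqref{point} applies.
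Thus
\begin{equation}\label{powers}
|f^l-\Pi f^l|\le C\min\{l\kappa^{-1-\sigma_1},\,2^{-l}\},\qquad
k\in[\kappa,4\kappa].
\end{equation}
Summing $h=1+2\sum_{l\ge1}(-f)^l$ gives
$|h-\Pi h|\le C\kappa^{-1-\sigma_1}\log^2\kappa$. Therefore
\[
\mu=r+\kappa\theta\,\Pi h+O(\kappa^{-\sigma}),
\]
and $\Pi h$ has bounded coefficients. Expand each power
$\theta^b=(k/\kappa)^b(1-\Lambda^2/k^2)^{b/2}$ to order $J$ in $\Lambda/k$.
The error is $O(\kappa^{-\delta J})=O(\kappa^{-1-\sigma})$. This proves the
first estimate in \eqref{laurent}.

For the second, take any sequence of solutions, points and scales
$\kappa\to\infty$ as in the proposition. Along a subsequence, $r/\kappa$
converges and $\Pi f^l$ converges to some $\pi_l\in\cP$ for every $l$. By
\eqref{powers}, $\pi_l=\pi_1^l$. A Laurent polynomial whose powers all lie
in $\cP$ is constant. So $f$, and with it $h$, tends uniformly to a
constant, and $\mu/\kappa$ tends uniformly to an affine function of
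$k/\kappa\in[1,4]$. All norms on a finite-dimensional space are equivalent.
Hence $a_j^\kappa\kappa^{-j-1}\to0$ for $j\ge1$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{t3}, existence]
First let $q$ be an $H^\infty$ solution as above, and let $\kappa$ and
$\varkappa$ run through the powers of $2$. Since the derivatives of $q$ are
bounded, $(H_\varkappa)$ holds for all $\varkappa$ beyond a threshold that
depends on $q$. We show that there is a $\kappa_0$, depending only on $M$
and the exponents, with the following property: if $\kappa\ge\kappa_0$ and
$(H_\varkappa)$ holds for all $\varkappa\ge\kappa$, then $(H_{\kappa/2})$
holds.

Fix $(t,x)\in Q_\kappa(1)$ and $\varkappa\ge\kappa$. For
$k\in[2\varkappa,4\varkappa]$, the difference
$g=\mu^\varkappa-\mu^{2\varkappa}$ satisfies
$g_x=(\mu^\varkappa+\mu^{2\varkappa})g$ on $[x,x+1]$. Hence
$|g(x)|\le2ke^{-k}$. By \eqref{laurent} and the equivalence of norms,
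\[
|a_j^{2\varkappa}-a_j^\varkappa|\le C\varkappa^{j-\sigma}.
\]
Lemma~\ref{l7} with $u=q(t,\cdot)$ gives
$\mu^\varkappa=\mu_{2J}[q]+O(\varkappa^{-2J-1})$, with a constant depending
on $q$. Since $J>\sigma>\ell+1$, it follows that $a_j^\varkappa\to b_j[q]$
for $1\le j\le\ell+1$. Summing over $\varkappa$, we obtain the uniform
estimate
\begin{equation}\label{bj}
|b_j[q]-a_j^\kappa|\le C\kappa^{j-\sigma}\quad\text{on }Q_\kappa(1),\qquad
1\le j\le\ell+1 .
\end{equation}
By \eqref{laurent}, $b_j[q]=o(\kappa^{j+1})$. The derivative
$\partial_x^{j-1}q$ is a polynomial of weight $j+1$ in $b_1,\dots,b_j$, so it
is also $o(\kappa^{j+1})$ on $Q_\kappa(1)$. This set contains
$Q_{\kappa/2}(4)$, because $\nu>2$. Thus $(H_{\kappa/2})$ holds once
$\kappa_0$ is large.

By downward induction, $(H_\kappa)$ holds for every $\kappa\ge\kappa_0$.
This is \eqref{bound} for $H^\infty$ solutions. If $\alpha=\beta=0$, the
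norm is translation invariant, so the bound at $x=0$ holds at every $x$.

We also obtain equicontinuity. By \eqref{ric},
$|\partial_x\mu^\kappa|\le C\kappa^2$. If $(t,x),(t,y)\in Q_\kappa(1)$ and
$|x-y|\le\kappa^{-\sigma-2}$, then \eqref{laurent} and \eqref{bj} give
\[
|b_j[q](t,x)-b_j[q](t,y)|\le C\kappa^{j-\sigma},\qquad 1\le j\le\ell+1 .
\]
So the functions $\partial_x^jq$, $j\le\ell$, are equicontinuous in $x$ on
compact sets. By \eqref{kdv} and \eqref{bound}, their integrals against any
fixed test function are equi-Lipschitz in $t$ on bounded intervals.
Mollifying in $x$ then gives joint equicontinuity.

Now let $q_0$ be as in the theorem. Approximate it by
$\chi(x/R)(q_0)_R(x)$, where $\chi\in C_c^\infty$ equals $1$ near $0$ and
$R\to\infty$. These functions are bounded in $\cC^s_{\alpha,\beta}$. Indeed,
Lemma~\ref{l6} with $N=1$ bounds the derivatives of order at most $s_0$ by
$C\jx^{\max\{\alpha,\beta\}}$, every derivative or difference of the cutoff
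contributes a factor $1/R$, and $\alpha<1$. The hypotheses allow
\eqref{nutau} with $\nu$ slightly larger than $p-1$. By the
Arzel\`a--Ascoli theorem, a subsequence of the solutions converges locally
uniformly together with $\ell$ spatial derivatives. Since $\ell\ge p-3$,
the limit solves \eqref{kdv}. It inherits \eqref{bound} for every pair
$\nu,\tau$ satisfying \eqref{nutau}. If $\ell\ge p$, the equation shows that
$q_t$ is continuous.
\end{proof}

\subsection{Uniqueness}

The argument is modelled on Bennewitz's proof of the local
Borg--Marchenko theorem \cite{Bennewitz}.

\medskip
\begin{proof}[Proof of Theorem~\ref{t3}, uniqueness]
Let $q_1,q_2$ be two classical solutions with the same initial value and
the stated growth, with a common $\nu>p-1$. Let $Y_i(t,x,z)$ be the
fundamental matrix of \eqref{lax} for $q_i$, acting on
$(\psi,\psi_x)^{\mathsf T}$, with $Y_i(0,0,z)=I$. It has determinant one
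and is entire of finite order in $z=-k^2$. Fix $(t_0,x)$ and put
$Z(z)=Y_1(t_0,x,z)Y_2(t_0,x,z)^{-1}$.

Let $k\to\infty$ along a ray in the open right half-plane. Put
$X=|k|^{\nu'}$ with $p-1<\nu'<\nu$. For $|t|\le|t_0|$, $|y|\le X$ and
$j\le p-1$ we have $\partial_y^jq_i=o(|k|^{j+2})$. For a solution $\psi$ of
\eqref{lax} put
\[
\phi_\pm=\psi\pm\psi_y/k,\qquad \phi=(\phi_+,\phi_-),\qquad
S=|\phi_-|^2-|\phi_+|^2 .
\]
Since $\partial_y\phi_\pm=\pm k\phi_\pm\pm q_i\psi/k$, in this region
\[
S_y\le-\lambda|\phi|^2,\qquad|\phi_y|\le C|k||\phi|,\qquad
|\phi_t|\le C|k|^p|\phi| .
\]
Let $\psi_i^+$ be the solution with $\phi(0,X)=(0,1)$. Then
$|\phi(0,y)|^2\ge S(0,y)\ge e^{\lambda(X-y)}$. As $|k|^p=o(\lambda X)$, it
follows that $|\phi(t,X)|=o(|\phi(t,y)|)$ uniformly for $|t|\le|t_0|$ and
$|y|\le X/2$. This forces $S(t,y)>0$, for otherwise
\[
|\phi(t,X)|^2\ge-S(t,X)\ge\lambda\int_y^X|\phi|^2\ge C^{-1}|\phi(t,y)|^2 .
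\]

The inequality $S>0$ says that $\psi_i^+\ne0$ and $\Re(\mu_i^+/k)>0$, where
$\mu_i^+=-\partial_y\psi_i^+/\psi_i^+$. Lemma~\ref{l7} on $[x,x+1]$, with
$u=q_i$ and $J=p-1$, gives $\mu_i^+=\mu_{p-1}[q_i]+O(|k|^{-p})$ at $(t,x)$.
By \eqref{mut} and \eqref{formal},
$\partial_t\log\psi_i^+(t,x)=-k^p+O(|k|^{-1})$. The functions $\psi_1^+$
and $\psi_2^+$ agree at $t=0$, so $\psi_1^+/\psi_2^+\to1$ at $(t_0,x)$.

The same argument started from $-X$ gives solutions $\psi_i^-$ with
$\psi_1^-/\psi_2^-\to1$ and $\mu_i^-=-k+O(|k|^{-1})$. The matrix $Z$ maps the
Cauchy data of $\psi_2^\pm$ at $(t_0,x)$ to those of $\psi_1^\pm$. Therefore
\[
Z_{11}-\mu_2^\pm Z_{12}\to1,\qquad \mu_2^\pm=\pm k+O(|k|^{-1}).
\]
Thus $(Z_{11},Z_{12})\to(1,0)$ along every ray in the $z$-plane other than
the positive axis. By the Phragm\'en--Lindel\"of and Liouville theorems,
$(Z_{11},Z_{12})\equiv(1,0)$. Since $(t_0,x)$ was arbitrary, $Y_1$ and
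$Y_2$ have the same first row everywhere. The two entries of this row have
no common zero and solve both Schr\"odinger equations. Hence $q_1=q_2$.
\end{proof}

Corollary~\ref{c4}(i) and (ii) are the cases $\ell=p$ and $\ell=0$ with
$\alpha=\beta=0$. In (iii), $\ell$, $\nu$ and $\tau$ may be taken
arbitrarily large, and uniqueness identifies the resulting solutions.

\section{Examples and open problems}

\begin{proof}[Proof of Theorem~\ref{t2}]
(i) Take $q=M\jx^\alpha$, which lies in the class because
$\alpha\le s_0+1+\beta$. By Neumann bracketing at $x=(2E/M)^{1/\alpha}$, the
number of Dirichlet eigenvalues below $2E$ is at most
$CM^{-1/\alpha}E^{1/2+1/\alpha}$ for large $E$, with $C$ independent of $M$.
Recall that $1/\alpha\le n/2$. If $M$ is large, there are therefore
arbitrarily large $E_*$ whose distance from the spectrum is at least $2y$,
where $y=4cE_*^{(1-n)/2}$. The Herglotz representation gives
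\[
\Im m(E_*+2iy)\ge\tfrac54\Im m(E_*+iy).
\]
Both points correspond to $k\in\Omega_n$. If $m(-k^2)\sim-k$, both imaginary
parts would be asymptotic to $E_*^{1/2}$, a contradiction.

(ii) Put $\rho_*=\min\{\rho,1\}$, and fix a nonzero $\chi\ge0$ in
$C_c^\infty(1,2)$ and a small $\epsilon>0$. For large $\eta$ let
\[
L=\eta^n,\qquad k=c/L+i\eta\in\Omega_n,\qquad
u_\eta(x)=\epsilon\eta^{\rho_*-n}\chi(x/L)\cos2\eta x .
\]
Since $\eta^{\rho_*-n}\le\min\{L^\alpha,\eta^{-s}L^\beta\}$, the functions
$u_\eta$ are bounded in $\cC^s_{\alpha,\beta}$. Fix a real
$v\in C_c^\infty(0,\infty)$. Apply Lemma~\ref{l7} on intervals
$[x,\infty)$ to the Weyl solution for $q=v+u_\eta$, with $u=v$ and
$J>|\rho_*|+1$. Then $R_\pm=-u_\eta$, apart from a term $O(\eta^{-J})$
supported in $\operatorname{supp}v$. For large $\eta$ this gives
$|\omega|\le C\epsilon\eta^{\rho_*-1}$ everywhere, with $C$ independent of
$v$. On the support of $u_\eta$ we have $\Delta=2k$ and
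$\int_0^x\Delta=2kx+o(1)$. Integrating \eqref{om}, we find
\begin{align*}
\omega(0)&=\frac{1+o(1)}{2k}\int e^{-2kx}u_\eta\,dx
+O(\epsilon^2\eta^{2\rho_*-2})+o(\eta^{\rho_*-1}),\\
\int e^{-2kx}u_\eta\,dx&=\frac\epsilon2\,\eta^{\rho_*}
\Bigl(\int e^{-2cy}\chi(y)\,dy+o(1)\Bigr).
\end{align*}
For small fixed $\epsilon$ and all large $\eta$, it follows that
$|m(-k^2)+k|\ge c'\eta^{\rho_*}$, with $c'>0$ independent of $v$.

Now choose $\eta_1<\eta_2<\cdots$ inductively, taking for $v$ the sum of the
earlier bumps. Keep the supports at distance greater than $1$ from each
other. The Weyl discs of a compactly supported potential shrink to a point.
We can therefore place all later bumps so far out that they change
$m(-k_j^2)$ by less than $c'\eta_j^{\rho_*}/2$. Then $q=\sum_ju_{\eta_j}$
has the required properties.
\end{proof}

The first example in the next proof uses dispersive focusing, as in the
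work of Bona and Saut \cite{BS}.

\medskip
\begin{proof}[Proof of Theorem~\ref{t5}]
(i) Let $S(t)=\exp(2^{1-p}t\partial_x^p)$. Fix a real Schwartz function $v$
with $v^{(\ell)}(0)=1$ whose Fourier transform is supported in
$1\le|\xi|\le2$. For dyadic $N$ put $u_N=S(-1)[N^{-\ell}v(N\,\cdot)]$. By
van der Corput's lemma, $|u_N^{(a)}|\le C_aN^{a-\ell-p/2}$. Outside a region
$|x|\asymp N^{p-1}$ the phase has no stationary point, and $u_N^{(a)}$
decays faster than any power of $N+|x|$. These regions have bounded
overlap, and $N^{s-\ell-p/2}\asymp\jx^\beta$ on them. Hence all finite sums
of the $u_N$ are uniformly bounded in $\cC^s_{0,\beta}$.

Let $N_1=N_0^{1+1/(4\ell)}$ and
\[
q_0=(\log N_0)^{-1/2}\sum_{N_0\le N\le N_1}u_N .
\]
As $N_0\to\infty$, $q_0\to0$ in $\cC^s_{0,\beta}$, while
$\partial_x^\ell S(1)q_0(0)\asymp(\log N_0)^{1/2}$.

The function $\tilde q(t,x)=N_1^{-2}q(t/N_1^p,x/N_1)$ also solves
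\eqref{kdv}. Its initial value has frequencies in $[-2,2]$, so each of its
$H^a$ norms is $O(\vartheta)$, where $\vartheta=N_1^{-3/2}N_0^{-\ell-1/2}$.
These bounds persist for all time. Duhamel's formula gives
\[
\|\tilde q(N_1^p)-S(N_1^p)\tilde q(0)\|_{H^{\ell+1}}\le CN_1^p\vartheta^2 .
\]
Scaling back and using $\ell+p-1\le2\ell$, we obtain
\[
\|\partial_x^\ell(q(1)-S(1)q_0)\|_\infty
\le CN_1^{\ell+p-1}N_0^{-2\ell-1}\le CN_0^{-1/2}.
\]

(ii) Let $L=\kappa^{p-1}$ and $q_0=-\kappa^2\chi(x/L)$, where
$0\le\chi\in C_c^\infty(1,2)$ and $\max\chi=1$. Since $\kappa^2=L^\alpha\le L$,
these data are bounded in $\cC^s_{\alpha,0}$. The ground state energy
$-k^2$ satisfies $k/\kappa\to1$ as $\kappa\to\infty$. Evolve the normalized
ground state $\psi$ by \eqref{lax}. It remains normalized, since the time
evolution is generated by the skew-adjoint operator of the Lax pair.
Define $\phi_\pm=\psi\pm\psi_x/k$ as before.

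At $t=0$ we have $\phi_-(0,0)=0$, because $\psi$ is a multiple of $e^{kx}$
for $x\le L$. Also $\max_{[L,2L]}|\psi|\ge(2L)^{-1/2}$ and
$|\phi_x|\le C\kappa|\phi|$. Hence $|\phi(0,0)|^2\ge e^{-C_1k^p}$, with
$C_1$ independent of $\kappa$. Put $T=C_1+1$.

Suppose that $\sum_{j<p}|\partial_x^jq|$ were bounded on
$[0,T]\times[-1,1]$ uniformly in $\kappa$. At $x=0$, \eqref{lax} would give
$\partial_t\phi_\pm=\pm k^p\phi_\pm+O(k^{p-2})|\phi|$, and so
$\partial_t(\phi_+^2-\phi_-^2)\ge k^p|\phi|^2$. Thus
$|\phi(T,0)|^2\ge e^{k^p}$. On the other hand, the normalization of $\psi$
and the bound on $q(T,\cdot)$ in $[-1,1]$ give $|\phi(T,0)|^2\le Ck$. This
is a contradiction for large $\kappa$.
\end{proof}

Theorem~\ref{t5} shows that the a priori bounds fail at the two thresholds.
It does not produce a single initial value without a classical solution,
and its first part leaves out $\ell=p-3$ and $\ell=p-2$. We have also not
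treated the Dirac operators of \cite{Zhang}. Finally,
Corollary~\ref{c4}(ii) stops at $s=3/2$, where the linear flow ceases to
keep bounded data bounded. It is natural to ask whether the KdV equation
has a global weak solution, locally square integrable in space and time,
for every bounded H\"older continuous initial value.

\end{document}
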